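\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Sph}{\mathbb S}
\newcommand{\comp}{\diamond}

\title{Iterated completion of $A_\infty$-monads and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The completion of an $A_\infty$-algebra is again an $A_\infty$-algebra, so completion can be iterated transfinitely. We prove that the resulting tower converges. For the monad of any homology theory it converges to the Bousfield localization, which answers a question of Bauer and Libman. On spectra, $\omega_1+1$ steps suffice for every ring spectrum, and this bound is optimal. On spaces there is no uniform bound.
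\end{abstract}

\maketitle

\section{Introduction}

This paper grows out of a question in the introduction to \cite{BL}. Bauer and Libman prove there that the completion of an $A_\infty$-monad is an $A_\infty$-monad, and they observe that the construction can therefore be repeated transfinitely. For homology with coefficients in $\Fp$ or in a subring of $\mathbb Q$, work of Dror and Dwyer \cite{DD1,DD2} shows that this process ends at the homology localization. Bauer and Libman ask whether the same holds for every homology theory. We show that it does, and we prove convergence for algebras in monoidal categories as well.

We use the language of $\infty$-categories \cite{HTT,HA}. Let $(\E,\comp,I)$ be a monoidal $\infty$-category with small limits. By an \emph{algebra} we mean an $A_\infty$-algebra in $\E$. An algebra $K$ has a cobar construction $R_K(n)=K^{\comp(n+1)}$ and a \emph{completion} $\hat K=\Tot R_K$. The completion theorem \cite[Theorem 1.1]{BL} makes $\hat K\to K$ a morphism of algebras. The \emph{long tower} of $K$ is the tower of algebras
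\[
K_0=K,\qquad K_{\alpha+1}=\widehat{K_\alpha},\qquad K_\lambda=\lim_{\alpha<\lambda}K_\alpha\quad(\lambda\text{ a limit ordinal}).
\]
An algebra is \emph{idempotent} if its multiplication is an equivalence. Our first result strengthens the completion theorem as follows.

\begin{thm}\label{main-algebras}
Suppose that $\E$ is presentable and that $\comp\colon\E\times\E\to\E$ is accessible. For every algebra $K$ there is a terminal idempotent algebra $K_\infty$ over $K$, and $K_\alpha\simeq K_\infty$ for all sufficiently large $\alpha$.
\end{thm}

The product is not required to preserve colimits in either variable. The case of greatest interest, however, is that of endofunctors of a presentable $\infty$-category $\C$, where algebras are monads and $\E$ is too large to be presentable. Call a map $f$ in $\C$ a \emph{$K$-equivalence} if $Kf$ is an equivalence. Call $Y$ \emph{local} if $\Map(-,Y)$ inverts all $K$-equivalences.

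\begin{thm}\label{main-monads}
Let $K$ be an accessible monad on a presentable $\infty$-category $\C$, and let $L$ be the localization at the $K$-equivalences. For every $X\in\C$, the natural map $LX\to K_\alpha X$ is an equivalence for all sufficiently large $\alpha$.
\end{thm}

\begin{cor}\label{limit-closure}
The local objects form the smallest class which contains all $KX$ and is closed under small limits. In particular, a left adjoint between presentable $\infty$-categories is conservative if and only if the image of its right adjoint generates its source under small limits.
\end{cor}

Each of the following monads is accessible, and in each case $L$ is the Bousfield localization $L_E$.
\begin{itemize}
\item $KX=\Omega^\infty(E\wedge X)$ on pointed spaces, for an $A_\infty$-ring spectrum $E$. Then $K_1$ is the completion of Bousfield--Kan \cite{BK} and Bendersky--Thompson \cite{BT}. This is the case asked about in \cite{BL}.
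\item $KX=\Omega^\infty\underline{\mathrm{map}}(E,E\wedge X)$ on pointed spaces, for an arbitrary spectrum $E$, where $\underline{\mathrm{map}}$ is the function spectrum. Thus no multiplication on the homology theory is needed.
\item $KX=E\wedge X$ on spectra, for an $A_\infty$-ring spectrum $E$. Then $K_1$ is the $E$-nilpotent completion.
\end{itemize}

The ordinal in Theorem \ref{main-monads} depends on $X$, and one would like a single ordinal which works for all $X$. For spectra such an ordinal exists, it does not even depend on $E$, and we can determine it exactly.

\begin{thm}\label{main-spectra}
Let $K=E\wedge-$ on spectra, where $E$ is an $A_\infty$-ring spectrum.
\begin{enumerate}
\item $L_E\to K_{\omega_1+1}$ is an equivalence of functors.
\item If $E=H\Fp$, then $L_E\to K_{\omega_1}$ is not an equivalence of functors.
\end{enumerate}
\end{thm}

For spaces it does not exist. The \emph{size} of a space or spectrum is the least infinite cardinal which bounds the number of cells in some CW model.

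\begin{thm}\label{main-spaces}
Let $K$ be one of the two monads on pointed spaces listed above.
\begin{enumerate}
\item If $\lambda$ is a strong limit cardinal larger than the sizes of $E$ and $X$, then $L_EX\simeq K_\lambda X$.
\item Let $K=\Omega^\infty(Hk\wedge-)$ with $k=\Fp$ or $\mathbb Q$. For every uncountable regular cardinal $\nu$ there is an aspherical space $X$ of size $\nu$ such that $L_{Hk}X\not\simeq K_\alpha X$ for all $\alpha<\nu$.
\end{enumerate}
\end{thm}

Consequently $\lambda$ in (1) cannot in general be replaced by any smaller ordinal, and presentability cannot be dropped from Theorem \ref{main-algebras}. We do not determine where, between $\nu$ and $\beth_\omega(\nu)$, the best bound for spaces of one given size $\nu$ lies. Nor do we treat monads which are not accessible; that case includes the existence of cohomological localizations.

For ordinary categories, convergence goes back to Fakir \cite{Fa}; see also Casacuberta and Frei \cite{CF}. There the tower consists of subobjects, which is no longer so in homotopy theory. For ordinary homology with the coefficients above, Theorem \ref{main-monads} and Corollary \ref{limit-closure} are essentially the theorems of Dror and Dwyer. Farjoun and Ivanov \cite{FI2} identify the single step $\hat K$ with a codensity monad. Yanovski \cite{Ya} proves a convergence theorem for the dual, monadic, tower and points out that it does not cover the Dror--Dwyer setting. His work, together with the reflection theorem of Ragimov and Schlank \cite{RS}, gives a version of Corollary \ref{limit-closure} in which sufficiently filtered colimits are allowed in addition to limits.

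The main point in Theorems \ref{main-algebras} and \ref{main-monads} is a counting argument, Proposition \ref{tower}. It shows that a map from a small object which lifts far enough up the tower factors through a telescope of a special kind. Theorem \ref{main-spectra}(1) needs a different idea, which we adapt from Worrell's work on terminal coalgebras \cite{Wo}. Both lower bounds come from one family of simplicial complexes, constructed in Section \ref{s:lower}.

\section{Idempotent algebras and the completion functor}\label{s:completion}

We need the completion theorem of \cite{BL} in a functorial form, together with one further property. In this section $\E$ is any monoidal $\infty$-category with totalizations. We pass to a larger universe when necessary.

\begin{prop}\label{completion}
The map $\Tot R_K\to K$ lifts to a natural transformation $\tau\colon\hat K\to K$ of endofunctors of $\Alg(\E)$ with the following properties.
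\begin{enumerate}
\item If $A$ is idempotent, then $\tau_A$ is an equivalence.
\item A colimit in $\Alg(\E)$ of idempotent algebras is idempotent.
\item If each map in a sequence $A_0\to A_1\to\cdots$ of algebras factors through $\tau$ of its target, then the colimit of the sequence, if it exists, is idempotent.
\end{enumerate}
\end{prop}

\begin{lem}\label{idempotent-maps}
Let $A$ and $B$ be algebras in a monoidal $\infty$-category $\E$, with $A$ idempotent. Then $\Map_{\Alg}(A,B)$ is contractible if $B\to A\comp B$ is an equivalence, and empty otherwise.
\end{lem}

\begin{proof}
The category $\M$ of right $B$-modules is left tensored over $\E$, and $\Map_\M(X\comp B,B)\simeq\Map_\E(X,B)$. So the algebra $B$ is the endomorphism object of $B\in\M$. By \cite[\S4.7.1]{HA}, $\Map_{\Alg}(A,B)$ is the fibre over $B$ of the forgetful functor $\mathrm{LMod}_A(\M)\to\M$. Since $A$ is idempotent, this functor is fully faithful, and its image consists of those $M$ for which $M\to A\comp M$ is an equivalence.
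\end{proof}

\begin{proof}[Proof of Proposition \ref{completion}]
Let $j\colon\E\to\check\E$ be the fully faithful functor which freely adjoins totalizations. By the dual of \cite[4.8.1.10]{HA}, $j$ is monoidal for a product on $\check\E$ which preserves totalizations in each variable. The totalization-preserving extension $r\colon\check\E\to\E$ of the identity is right adjoint to $j$. We obtain an adjunction $j\dashv r$ on algebras \cite[\S7.3.2]{HA}.

We claim that the idempotent algebras are coreflective in $\Alg(\check\E)$. Let $K\in\Alg(\check\E)$ and form $P=\Tot R_K$ in $\check\E$. Let $\M_K\subset\check\E_{I/}$ be the full monoidal subcategory of those $Q$ for which $K\to Q\comp K$ is an equivalence. The coaugmented cosimplicial object $K\to R_K\comp K$ is split, so $P\in\M_K$. If $Q\in\M_K$ and $M$ is a right $K$-module, then
\[
\Map(Q,M)\simeq\Map_K(Q\comp K,M)\simeq\Map_K(K,M)\simeq\Map(I,M).
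\]
Taking $M=R_K(n)$ shows that $\Map_{I/}(Q,K)$ and $\Map_{I/}(Q,P)$ are contractible. Thus $P$ is terminal in $\M_K$, and therefore it is an algebra \cite[\S3.2.2]{HA}. (This way of producing the multiplication is taken from \cite{FI2}.)

For every $Q\in\M_K$ we have $Q\comp P\simeq\Tot(Q\comp R_K)\simeq P$. In particular $P$ is idempotent. Lemma \ref{idempotent-maps} gives an algebra map $P\to K$, whose underlying map is necessarily the projection. The same lemma shows that an idempotent algebra which maps to $K$ also maps to $P$, and that both maps are unique. So $P=P(K)$ is the coreflection of $K$.

For every algebra map $K\to K'$ we have $P(K)\in\M_{K'}$, so the space $\Map_{I/}(P(K),\Tot R_{K'})$ is contractible. Hence the identification of the underlying object of $P(K)$ with $\Tot R_K$ is natural in $K$.

For $K\in\Alg(\E)$ put $\hat K=rP(jK)$, and let $\tau$ be the map to $rjK\simeq K$. Part (1) is clear. The functor $j$ preserves colimits of algebras, and it preserves and reflects idempotence. A coreflective subcategory is closed under colimits, which proves (2). In (3), the map $jA_n\to jA_{n+1}$ factors through $P(jA_{n+1})$. So $j(\colim A_n)$ is also the colimit of a sequence of idempotent algebras.
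\end{proof}

\section{Towers in presentable categories}\label{s:towers}

In this section we give a convergence criterion and deduce Theorem \ref{main-algebras}. Let $\A$ be a presentable $\infty$-category with initial object $\varnothing$. Let $\Phi\colon\A\to\A$ be an accessible functor with a natural transformation $\tau\colon\Phi\to\mathrm{Id}$.

\begin{defn}
A map $A\to B$ is a \emph{$\Phi$-map} if it factors through $\tau_B$. A \emph{telescope} is the colimit of a sequence $W_0\to W_1\to\cdots$ of $\Phi$-maps. A tower $(A_\alpha)$ indexed by the ordinals is \emph{continuous} if $A_\lambda\simeq\lim_{\alpha<\lambda}A_\alpha$ for every limit ordinal $\lambda$.
\end{defn}

Fix a regular cardinal $\kappa$ such that $\A$ is $\kappa$-compactly generated and $\Phi$ preserves $\kappa$-filtered colimits.

\begin{prop}\label{tower}
Let $(A_\alpha)$ be a continuous tower in which every $A_{\alpha+1}\to A_\alpha$ is a $\Phi$-map. Suppose that every map from a telescope to any $A_\beta$ factors through $\varnothing$. Then $A_\lambda$ is initial for some $\lambda$.

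More precisely, let $\mu(\beta)$ be an infinite cardinal bounding the number of equivalence classes of maps $W\to A_\beta$ with $W$ $\kappa$-compact. Put $\beta_0=0$ and $\beta_{n+1}=\beta_n+\mu(\beta_n)^+$. Then one may take $\lambda=\sup_n\beta_n$.
\end{prop}

\begin{lem}\label{ranks}
Under these hypotheses, if $W$ is $\kappa$-compact, then every composite $W\to A_{\beta+\mu(\beta)^+}\to A_\beta$ factors through $\varnothing$.
\end{lem}

\begin{proof}
Let $P^\gamma$ be the set of equivalence classes of maps $W\to A_\beta$, with $W$ $\kappa$-compact, which lift to $A_{\beta+\gamma}$. These sets decrease with $\gamma$ and have at most $\mu(\beta)$ elements. So $P^\gamma=P^{\gamma+1}$ for some $\gamma<\mu(\beta)^+$. It suffices to treat a map $f_0\colon W_0\to A_\beta$ in this $P^\gamma$.

The map $f_0$ lifts to $A_{\beta+\gamma+1}$, hence to a map $t\colon W_0\to\Phi A_{\beta+\gamma}$. Write $A_{\beta+\gamma}$ as a $\kappa$-filtered colimit of $\kappa$-compact objects. We find a $\kappa$-compact $W_1$ and maps $g\colon W_1\to A_{\beta+\gamma}$ and $s\colon W_0\to\Phi W_1$ with $t\simeq\Phi(g)s$. Let $f_1\colon W_1\to A_\beta$ be induced by $g$. Then $f_1\in P^\gamma$, and $f_0\simeq f_1\tau s$ by naturality of $\tau$.

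Repeating this step gives a sequence of $\Phi$-maps $W_0\to W_1\to\cdots$ over $A_\beta$. So $f_0$ factors through a telescope, and hence through $\varnothing$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tower}]
Let $V$ be $\kappa$-compact, and put $T=\Map(V,\varnothing)$ and $T_n=\Map(V,A_{\beta_n})$. We must show that $T\to\lim_nT_n$ is an equivalence. For $k\ge0$, a lifting problem for $\partial D^k\to D^k$ against $T\to T_{n+1}$ determines a map
\[
\varnothing\sqcup_{V\otimes\partial D^k}(V\otimes D^k)\longrightarrow A_{\beta_{n+1}}
\]
with $\kappa$-compact source. By Lemma \ref{ranks}, the induced lifting problem against $T\to T_n$ has a solution.

Fix a point of $\lim_nT_n$, and let $T'_n$ be the corresponding fibre of $T\to T_n$. We have shown that every map $\partial D^k\to T'_{n+1}$ extends over $D^k$ in $T'_n$. Thus the $T'_n$ are nonempty, and the transition maps are constant on $\pi_0$ and trivial on all homotopy groups. By the Milnor sequences, $\lim_nT'_n$ is contractible.
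\end{proof}

\begin{proof}[Proof of Theorem \ref{main-algebras}]
The category $\Alg(\E)$ is accessible, because $\E$ and $\comp$ are \cite[\S5.4.7]{HTT}. Its limits and its sufficiently filtered colimits are formed in $\E$ \cite[\S\S3.2.2--3.2.3]{HA}. A full subcategory of a presentable $\infty$-category which is closed under limits and $\kappa$-filtered colimits is presentable \cite[Theorem 1.1]{RS}. Applied to a restricted Yoneda embedding, this shows that $\Alg(\E)$ is presentable. The completion functor is accessible, since totalizations in $\E$ commute with sufficiently filtered colimits.

The idempotent algebras are the preimage of the equivalences under an accessible functor to the arrow category of $\E$. So they form an accessible subcategory \cite[5.4.6.6]{HTT}, which is closed under colimits by Proposition \ref{completion}(2). Its inclusion therefore has a right adjoint $K\mapsto K_\infty$.

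Put $\A=\Alg(\E)_{K_\infty/}$. By Lemma \ref{idempotent-maps} this is the full subcategory of algebras which receive a map from $K_\infty$. It is preserved by completion, by Proposition \ref{completion}(1), and it contains the long tower. Let $\Phi$ be the completion functor on $\A$. A telescope $T$ is idempotent by Proposition \ref{completion}(3). If $T$ maps to $K_\beta$, then it maps to $K$ and hence to $K_\infty$. By Lemma \ref{idempotent-maps} the given map factors through $K_\infty$.

Proposition \ref{tower} now gives $K_\lambda\simeq K_\infty$ for some $\lambda$. From there on the tower is constant, by Proposition \ref{completion}(1).
\end{proof}

\section{The long tower of a monad}\label{s:monads}

Throughout this section $K$ is an accessible monad on a presentable $\C$. Write $K=UF$ for an adjunction $F\colon\C\rightleftarrows\D\colon U$ with $\D$ presentable. For instance, one can take the category of $K$-algebras \cite[Proposition B.6]{GGN}. Since $F$ is a retract of $FK$, the $K$-equivalences are the maps inverted by $F$. Hence the localization $L$ exists, and it inverts exactly the $K$-equivalences \cite[5.5.4.15, 5.5.4.16]{HTT}.

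Let $\LL_\alpha$ be the class of objects $Y$ for which the unit $Y\to K_\alpha Y$ is an equivalence. The next lemma is formal; compare \cite{FI1}.

\begin{lem}\label{formal}
\begin{enumerate}
\item Each $K_\alpha$ inverts $K$-equivalences and takes local values.
\item $\LL_\alpha\subset\LL_\beta$ for $\alpha\le\beta$.
\item $\LL_{\alpha+1}$ contains every $K_\alpha Z$ and every small limit of objects of $\LL_\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
The two properties in (1) hold for $K$, and they pass to composites and limits of functors. If $Y\in\LL_\alpha$, then all the maps $Y\to K_\alpha^{n+1}Y$ are equivalences, so $Y\in\LL_{\alpha+1}$. Part (2) follows by induction.

The cobar construction of $K_\alpha$ is split on $K_\alpha Z$, so $K_\alpha Z\in\LL_{\alpha+1}$. If $Y=\lim Y_i$ with $Y_i\in\LL_\alpha$, then $K_\alpha Y\to\lim K_\alpha Y_i\simeq Y$ exhibits $Y$ as a retract of $K_\alpha Y$. Since $\LL_{\alpha+1}$ is closed under retracts, (3) follows.
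\end{proof}

By (1) we have $K_\alpha X\simeq K_\alpha LX$. So $LX\to K_\alpha X$ is an equivalence if and only if $LX\in\LL_\alpha$.

\begin{proof}[Proof of Theorem \ref{main-monads}]
By Lemma \ref{formal}(2), it is enough to show that each local $Y$ lies in some $\LL_\lambda$. On $\A=\C_{Y/}$ consider the accessible functor
\[
\Phi Z=Z\times_{KZ}KY,
\]
with $\tau$ the first projection. It is modelled on the homology correction of \cite{DD2}. We apply Proposition \ref{tower} to the continuous tower $A_\alpha=K_\alpha Y$.

Restricting the cobar construction to its first two cofaces, and then using $K_\alpha\to K$, gives maps
\[
K_{\alpha+1}Y\longrightarrow K_\alpha Y\times_{K_\alpha K_\alpha Y}K_\alpha Y\longrightarrow K_\alpha Y\times_{KK_\alpha Y}KY=\Phi(K_\alpha Y)
\]
under $Y$ and over $K_\alpha Y$. So the transition maps are $\Phi$-maps.

If $u\colon Z\to Z'$ is a $\Phi$-map, then $Z\to Z'\to KZ'$ factors through $KY\to KZ'$ under $Y$. By adjunction, $Fu$ factors through the initial object $FY$ of $\D_{FY/}$. Now let $T$ be a telescope. As $F$ preserves colimits, $FT$ is the colimit in $\D_{FY/}$ of a sequence in which every other term is initial. Thus $Y\to T$ is a $K$-equivalence. The objects $Y$ and $K_\beta Y$ are local, so $\Map_{Y/}(T,Y)$ and $\Map_{Y/}(T,K_\beta Y)$ are contractible. Hence every map $T\to K_\beta Y$ in $\A$ factors through $Y$, as required.
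\end{proof}

\begin{proof}[Proof of Corollary \ref{limit-closure}]
The local objects include all $KX$ and are closed under limits. Conversely, by induction on $\alpha$, every class with these two properties contains all $K_\alpha X$. So it contains all local objects. Finally, $F$ is conservative if and only if every object is local, and every object in the image of $U$ is local.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-spaces}(1)]
Let $\nu_0<\lambda$ bound the sizes of $E$ and $X$, and put $\kappa=\nu_0^+$. Then $K$ and $\Phi$ preserve $\kappa$-filtered colimits. Bousfield's construction \cite{Bo} shows that $Y=L_EX$ has size at most $2^{\nu_0}$.

For $\nu\ge\nu_0$, the spaces of size at most $2^\nu$ are closed under $K$ and under limits of diagrams of size at most $\nu$. By induction, they are closed under $K_\beta$ whenever $|\beta|\le\nu$. The $\kappa$-compact objects of $\A$ are obtained from $Y$ by attaching at most $\nu_0$ cells. So in Proposition \ref{tower} we may take $\mu(\beta)=2^{|\beta|+\nu_0}$. Since $\lambda$ is a strong limit cardinal, all $\beta_n$ are smaller than $\lambda$, and $Y\in\LL_\lambda$.
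\end{proof}

\section{The uniform bound for spectra}\label{s:spectra}

We now prove Theorem \ref{main-spectra}(1). A map $f\colon Z\to Z'$ of spectra is \emph{$E$-null} if its composite with $Z'\to E\wedge Z'$ is null. In that case $E\wedge f$ is null. A map $f$ is \emph{phantom} if $\pi_0(W\wedge f)=0$ for all finite $W$. We shall use the theorem that a composite of two phantom maps of spectra is null \cite{CS}. Write $\bar E$ for the fibre of the unit $\Sph\to E$.

\begin{prop}\label{two-rounds}
Let $E$ be an $A_\infty$-ring spectrum with countable homotopy groups. Let $(Z_\beta)_{\beta\le\omega_1\cdot2}$ be a tower in which every $Z_{\beta+1}\to Z_\beta$ is $E$-null and $Z_0$ is $E$-local. Then $Z_{\omega_1\cdot2}\to Z_0$ is phantom.
\end{prop}

\begin{proof}
Write $\bar E$ as the colimit of a sequence of finite spectra $\bar E_i$. For a functor $N$ from the homotopy category of finite spectra to abelian groups, put
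\[
(\Phi N)(W)=\colim_iN(W\wedge\bar E_i),
\]
and let $\tau\colon\Phi N\to N$ be induced by the maps $\bar E_i\to\Sph$. The functor $\Phi$ is exact. If $h_Z(W)=\pi_0(W\wedge Z)$, then $\Phi h_Z=h_{\bar E\wedge Z}$.

The spectrum $\bar E\wedge\bar E$ is the fibre of $\Sph\to E\times_{E\wedge E}E$. The two maps $\bar E\wedge\bar E\to\bar E$ are induced by the two projections to $E$. These projections are homotopic under $\Sph$, because the multiplication maps the pullback to $E\times_EE$. Consequently the two maps $\bar E_i\wedge\bar E_j\to\bar E$ already agree in some $\bar E_l$, and therefore
\begin{equation}\label{well-pointed}
\Phi(\tau_N)=\tau_{\Phi N}.
\end{equation}

Define a continuous tower by $N_0=h_{Z_0}$ and $N_{\beta+1}=\Phi N_\beta$, with successor maps $\tau$. Denote its transition maps by $t_{\gamma,\beta}\colon N_\gamma\to N_\beta$. Each $Z_{\beta+1}\to Z_\beta$ lifts to $\bar E\wedge Z_\beta$. By induction, such lifts give a map of towers $h_{Z_\beta}\to N_\beta$ extending the identity of $N_0$. So it suffices to show that $N_{\omega_1\cdot2}\to N_0$ is zero. The first two steps follow the pattern of \cite{Wo}.

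\smallskip
\noindent\emph{The map $\tau$ is injective on $N'=N_{\omega_1}$.}
For $\beta<\omega_1$, equation \eqref{well-pointed} and naturality give
\[
\Phi(t_{\omega_1,\beta})=\tau_{N_{\beta+1}}\circ\Phi(t_{\omega_1,\beta+1})=t_{\omega_1,\beta+1}\circ\tau_{N'}.
\]
Let $y\in N'(W\wedge\bar E_i)$ represent an element of the kernel of $\tau_{N'}$. By this formula, for each $\beta<\omega_1$ the image of $y$ in $N_\beta(W\wedge\bar E_j)$ vanishes for some $j\ge i$. One value of $j$ works for cofinally many $\beta$. So $y$ vanishes in $N'(W\wedge\bar E_j)$.

\smallskip
\noindent\emph{The map $\tau$ is surjective on $N''=N_{\omega_1\cdot2}$.}
Since $\Phi$ is exact, the first step shows that the $N_\beta$ with $\beta\ge\omega_1$ form a decreasing chain of subfunctors of $N'$. Let $x\in N''(W)$. Then $x\in\Phi N'(W)$, so $x$ is represented by some $y\in N'(W\wedge\bar E_i)$. For each $\beta$ with $\omega_1\le\beta<\omega_1\cdot2$ we have $x\in\Phi N_\beta(W)$. Thus the image of $y$ in $N'(W\wedge\bar E_j)$ lies in $N_\beta$ for some $j$. Again one $j$ works for cofinally many $\beta$, and then this image lies in $N''$.

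\smallskip
\noindent\emph{The map $N''\to N_0$ is zero.}
By the second step, any $x\in N''(W)$ lifts to a compatible sequence of elements of $N''(W\wedge\bar E_{i_1}\wedge\dots\wedge\bar E_{i_n})$. Let $D_n$ be the dual of $W\wedge\bar E_{i_1}\wedge\dots\wedge\bar E_{i_n}$. The image of $x$ in $N_0(W)=[D_0,Z_0]$ then comes from $\lim_n[D_n,Z_0]$, hence from $[\colim D_n,Z_0]$. The maps $D_{n-1}\to D_n$ are $E$-null because $\bar E_{i_n}\to\Sph\to E$ is null. So $\colim D_n$ is $E$-acyclic, and $[\colim D_n,Z_0]=0$.
\end{proof}

The next lemma removes the countability assumption.

\begin{lem}\label{countable}
For every $A_\infty$-ring spectrum $E$ there is a ring map $E'\to E$ such that $\pi_*E'$ is countable and every composite of two $E$-null maps is $E'$-null.
\end{lem}

\begin{proof}
The ring $E$ is an $\aleph_1$-filtered colimit of countable cell algebras, and these have countable homotopy groups. There are only countably many finite spectra $W$. So we can choose stages $E^0\to E^1\to\cdots\to E$ such that, for all finite $W$, the kernel of $\pi_0(W\wedge E^n)\to\pi_0(W\wedge E)$ dies in $\pi_0(W\wedge E^{n+1})$. Put $E'=\colim E^n$. Then $\pi_0(W\wedge E')\to\pi_0(W\wedge E)$ is injective for finite $W$, and hence for all spectra $W$.

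Let $f\colon Z\to Z'$ and $g\colon Z'\to Z''$ be $E$-null. By this injectivity, $Z\to Z'\to E'\wedge Z'$ and $E'\wedge g$ are both phantom. Their composite is therefore null, which says that $gf$ is $E'$-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-spectra}(1)]
Define the transfinite Adams tower of a spectrum $Y$ to be the continuous tower with $C_0Y=Y$ and $C_{\beta+1}Y=\bar E\wedge C_\beta Y$. Thus $C_{\beta+\gamma}Y=C_\gamma C_\beta Y$. Write $Y/C_\beta Y$ for the cofibre of $C_\beta Y\to Y$.

The functors $K_\alpha$ are exact, so the $\LL_\alpha$ are thick subcategories. Lemma \ref{formal} and induction give $Y/C_\beta Y\in\LL_{\beta+1}$ for all $Y$ and $\beta$. Indeed, a successor step is an extension by $E\wedge C_\beta Y\in\LL_1$, and at a limit ordinal $\beta$ we take a limit of objects of $\LL_\beta$. Apply this with $\beta=\omega_1$ to the four spectra $C_{\omega_1\cdot n}Y$, $0\le n\le3$. We get
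\begin{equation}\label{four}
Y/C_{\omega_1\cdot4}Y\in\LL_{\omega_1+1}.
\end{equation}

Now let $Y$ be $E$-local. Then all $C_\beta Y$ are $E$-local. They are also $E'$-local for the ring $E'$ of Lemma \ref{countable}, since $E'$-acyclic spectra are $E$-acyclic. The subtower $Z_\beta=C_{2\cdot\beta}Y$ has $E'$-null successor maps, and $2\cdot\omega_1=\omega_1$. By Proposition \ref{two-rounds}, $C_{\omega_1\cdot2}Y\to Y$ is phantom. The same argument, applied to $C_{\omega_1\cdot2}Y$, shows that $C_{\omega_1\cdot4}Y\to C_{\omega_1\cdot2}Y$ is phantom. So $C_{\omega_1\cdot4}Y\to Y$ is null, and $Y$ is a retract of the spectrum in \eqref{four}.
\end{proof}

\section{Lower bounds}\label{s:lower}

It remains to prove Theorems \ref{main-spaces}(2) and \ref{main-spectra}(2). In both cases we construct a long tower which homology cannot distinguish from a constant one, but a local object can.

\subsection{Test towers and a simplicial complex}

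\begin{lem}\label{test}
Let $\nu$ be an uncountable regular cardinal and let $(Z_\beta)_{\beta<\nu}$ be a tower under an object $B$ of $\C$. Suppose that
\[
\colim_{\beta<\nu}\Map(Z_\beta,K_\alpha T)\longrightarrow\Map(B,K_\alpha T)
\]
is an equivalence for $\alpha=0$ and all $T$. Then it is an equivalence for all $\alpha<\nu$ and all $T$.
\end{lem}

\begin{proof}
For $0<\alpha<\nu$, the object $K_\alpha T$ is a $\nu$-small limit of objects $K_{\alpha'}T'$ with $\alpha'<\alpha$. In spaces, $\nu$-small limits commute with $\nu$-filtered colimits \cite[5.3.3.3]{HTT}.
\end{proof}

Let $\theta$ be an ordinal and $\nu\ge|\theta|$ an infinite cardinal. We define a graph with vertex set $V=\theta\times\nu$. A vertex $(\beta,\xi)$ has \emph{level} $\beta$, and $V_\beta$ denotes the set of vertices of level at least $\beta$. For each $\beta<\theta$, list the finite subsets of $V_{\beta+1}$ as $(S_{\beta,\xi})_{\xi<\nu}$, with each subset occurring infinitely often. Join $(\beta,\xi)$ to the elements of $S_{\beta,\xi}$.

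\begin{defn}\label{complex}
$Q(\theta,\nu)$ is the set of finite cliques of this graph, including the empty one. We call them \emph{simplices}. A \emph{subcomplex} is a set of simplices closed under taking subsets. For $\beta\le\theta$, the subcomplex $Q_\beta$ consists of the simplices contained in $V_\beta$. For $\beta>\theta$ we let $Q_\beta$ have no simplices at all.
\end{defn}

\begin{lem}\label{combinatorics}
\begin{enumerate}
\item For $\beta<\theta$ and a finite set $S\subset V_{\beta+1}$, infinitely many vertices of level $\beta$ are joined to all of $S$.
\item Every subcomplex can be enumerated as $(\sigma_\xi)_{\xi<\rho}$ in such a way that each $Q^\xi=\{\sigma_\zeta:\zeta\ge\xi\}$ is a subcomplex.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) holds by construction. If $(\beta,\xi)$ is a vertex of least level in a clique, then the rest of the clique lies in $S_{\beta,\xi}$. So there is no infinite clique, and reverse inclusion of simplices is well-founded. Extend it to a well-ordering.
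\end{proof}

\subsection{Spaces}

Let $\nu$ be uncountable and regular, let $Q=Q(\nu,\nu)$, and take homology with coefficients in $k$. Let $M_\beta$ be the $k$-vector space with basis $Q_\beta$. For a vertex $v$, put $x_v\sigma=\sigma\setminus\{v\}$ if $v\in\sigma$, and $x_v\sigma=0$ otherwise. The operators $x_v$ commute and have square zero. So the group $G=\bigoplus_{v\in V}k$ acts on $M_\beta$, with the element $t$ of the $v$th summand acting as $1+tx_v$. Put
\[
Z_\beta=B(M_\beta\rtimes G).
\]
This is a tower of pointed spaces under $BG$, and it retracts onto $BG$.

\begin{lem}\label{pro-acyclic}
The map $H_*(Z_{\beta+\omega},BG)\to H_*(Z_\beta,BG)$ is zero for all $\beta<\nu$.
\end{lem}

\begin{proof}
The relative Serre spectral sequence for $H_*(Z_\beta,BG)$ has $E^2_{s,q}=H_s(G;H_q(M_\beta))$ with $q\ge1$, where $H_q(M_\beta)$ is group homology. We show that $M_{\beta+1}\to M_\beta$ induces zero on $E^2$. Then $n$ consecutive maps compose to zero on $H_n$, and the lemma follows. The argument is a variant of the conjugation trick of \cite{BDH}.

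A class $z\in H_s(G;H_q(M_{\beta+1}))$ comes from $H_s(G';H_q(N))$ for some finite set $S'\subset V$. Here $G'=\bigoplus_{v\in S'}k$, and $N$ is spanned by the simplices in $S=S'\cap V_{\beta+1}$. Choose distinct vertices $v_1,\dots,v_q\notin S'$ of level $\beta$ which are joined to all of $S$. Define $G'$-maps $\phi_i\colon N\to M_\beta$ by $\phi_0\sigma=\sigma$ and $\phi_i\sigma=\sigma\cup\{v_i\}$ for $i\geq1$. Write $\phi_J=\sum_{i\in J}\phi_i$.

By the K\"unneth theorem, the $(q+1)$st cross-effect of the functor $H_q$ on abelian groups vanishes. Hence
\begin{equation}\label{deviation}
\sum_{J\subset\{0,\dots,q\}}(-1)^{|J|}H_q(\phi_J)=0.
\end{equation}
If $i\in J\subset\{1,\dots,q\}$, then $(1+x_{v_i})\phi_J=\phi_{J\cup\{0\}}$. The operator $1+x_{v_i}$ is the action of a central element of $G$, so it induces the identity on $H_s(G;-)$. Thus $\phi_J$ and $\phi_{J\cup\{0\}}$ induce the same map $H_s(G';H_q(N))\to H_s(G;H_q(M_\beta))$. The corresponding terms of \eqref{deviation} cancel, and $H_q(\phi_\emptyset)=0$. The only remaining term is that of $\phi_0$, so $z$ maps to zero.
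\end{proof}

\begin{proof}[Proof of Theorem \ref{main-spaces}(2)]
The action of $G$ extends to the product $k^Q\supset M_0$. We claim that $B\Gamma$ is local, where $\Gamma=k^Q\rtimes G$. Enumerate $Q$ as in Lemma \ref{combinatorics}(2), and put $\Gamma_\xi=(k^Q/k^{Q^\xi})\rtimes G$. Then $B\Gamma_0=BG$ is local. Each $\Gamma_{\xi+1}\to\Gamma_\xi$ is a central extension by $k$, so $B\Gamma_{\xi+1}$ is the fibre of a map $B\Gamma_\xi\to K(k,2)$. The groups $\Gamma_\xi$ form a continuous tower of surjections. So at a limit ordinal, $B\Gamma_\xi$ is the homotopy limit of its predecessors. The claim follows by induction.

The space $X=Z_0$ is aspherical of size $\nu$. Since $k$ is a field, Lemma \ref{pro-acyclic} shows that the tower $(Z_\beta)$ under $BG$ satisfies the hypothesis of Lemma \ref{test}. Suppose that $LX\simeq K_\alpha X$ for some $\alpha<\nu$. Let $\eta\colon X\to LX$ be the localization, and let $e$ be the composite $X\to BG\to X$. The maps $\eta$ and $\eta e$ agree on $BG$. By Lemma \ref{test} they are pointed homotopic on some $Z_\beta$.

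The inclusion $X\to B\Gamma$ factors through $\eta$. It follows that the inclusion $M_\beta\rtimes G\to\Gamma$ kills $M_\beta$. This is absurd, because the empty simplex is a nonzero element of $M_\beta$.
\end{proof}

\subsection{Spectra}

Let $E=H\Fp$, and take homology with coefficients in $\Fp$. We realize the modules $M_\beta$ as homotopy groups, using the $E_\infty$-ring $R=MU_{(p)}$. Recall that $\pi_*R=\mathbb Z_{(p)}[y_1,y_2,\dots]$ with $|y_i|=2i$, where the $y_{p^j-1}$ can be chosen to have zero image in $H_*R$ \cite[\S\S3.1, 4.1]{Ra}. Put $y_0=p$. We refer to all the $y_i$ as \emph{generators}.

Fix $\theta<\omega_1$ and $n<\omega$, and let $Q=Q(\theta,\omega)$. Assign to the vertices $v$ distinct generators $x_v=y_{p^j-1}$ with $j\ge n+2$, and write $d_v=|x_v|$. There are maps of $R$-modules
\[
R\longrightarrow R/x_v\longrightarrow\Sigma^{-d_v}R/x_v^2,
\]
whose composite factors through $x_v\colon R\to\Sigma^{-d_v}R$.

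Consider pairs $(\sigma,\Lambda)$, where $\sigma$ is a simplex and $\Lambda$ is a finite set of generators containing $x_v$ for all $v\in\sigma$. Let $T(\sigma,\Lambda)$ be the smash product over $R$ of the modules $\Sigma^{-d_v}R/x_v^2$ for $v\in\sigma$ and the modules $R/y$ for the other $y\in\Lambda$. The displayed maps and the unit maps $R\to R/y$ make $T$ a functor on the poset of pairs. For a subcomplex $Q'$, let $M(Q')$ be the colimit of $T$ over the pairs with $\sigma\in Q'$. Put $M^{\theta,n}_\beta=M(Q_\beta)$.

\begin{lem}\label{modules}
\begin{enumerate}
\item $\pi_*M(Q')$ is an $\Fp$-vector space with basis $Q'$, naturally in $Q'$. The simplex $\sigma$ has degree $-\sum_{v\in\sigma}d_v$.
\item $M(Q')$ is $H\Fp$-local.
\item $M^{\theta,n}_{\beta+1}\to M^{\theta,n}_\beta$ is zero on homology.
\end{enumerate}
\end{lem}

\begin{proof}
The generators form a regular sequence. So $\pi_*\colim_\Lambda T(\sigma,\Lambda)$ has an $\Fp$-basis consisting of the monomials $\prod_{v\in\sigma'}x_v^{-1}$ with $\sigma'\subset\sigma$. As a functor of $\sigma\in Q'$, this is a sum of free functors, one on each $\sigma'\in Q'$. The spectral sequence of the colimit collapses, and (1) follows.

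Enumerate $Q'$ as in Lemma \ref{combinatorics}(2). By (1), the cofibre of $M(Q^{\xi+1})\to M(Q^\xi)$ is a suspension of $H\Fp$. All homotopy groups involved are finite, since the $d_v$ are distinct. Hence $M(Q^\xi)\simeq\lim_{\zeta<\xi}M(Q^\zeta)$ for limit ordinals $\xi$. By induction each $M(Q')/M(Q^\xi)$ is local, and $M(Q^\rho)=0$. This proves (2).

In (3) we may assume that $\beta<\theta$. A homology class of $M(Q_{\beta+1})$ comes from $N=\colim_\sigma T(\sigma,\Lambda)$ for some finite $\Lambda$. Here $\sigma$ runs over the simplices in the finite set $S=\{w\in V_{\beta+1}:x_w\in\Lambda\}$. Choose a vertex $v$ of level $\beta$ which is joined to all of $S$ and has $x_v\notin\Lambda$. Then $N\to M(Q_\beta)$ factors through
\[
\colim_\sigma T(\sigma\cup\{v\},\Lambda\cup\{x_v\})\simeq N\wedge_R\Sigma^{-d_v}R/x_v^2,
\]
and hence through $x_v\colon N\to\Sigma^{-d_v}N$. This map is zero on homology, because $x_v$ vanishes in $H_*R$.
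\end{proof}

For $\beta<\omega_1$, define towers of spectra
\[
Z_\beta=\bigoplus_{n<\omega}\ \bigoplus_{\theta<\omega_1}M^{\theta,n}_\beta\ \longrightarrow\ Y_\beta=\bigoplus_{n<\omega}\ \prod_{\theta<\omega_1}M^{\theta,n}_\beta.
\]

\begin{lem}\label{gap}
Each $Y_\beta$ is $H\Fp$-local, and $\lim_\beta Z_\beta\to\lim_\beta Y_\beta$ is nonzero on $\pi_{-2}$.
\end{lem}

\begin{proof}
The homotopy of $M^{\theta,n}_\beta$ lies in degree $0$ and in degrees at most $2-2p^{n+2}$. So the cofibre of $Y_\beta\to\prod_n\prod_\theta M^{\theta,n}_\beta$ is the Eilenberg--Mac\,Lane spectrum of an $\Fp$-vector space. Hence $Y_\beta$ is local.

The group $A_\beta=\pi_0Z_\beta$ consists of the finitely supported functions $[\beta,\omega_1)\times\omega\to\Fp$. The group $B_\beta=\pi_0Y_\beta$ consists of the functions supported on finitely many of the rows $[\beta,\omega_1)\times\{n\}$. All other homotopy groups lie in degrees at most $-6$. So the map on $\pi_{-2}$ is $\lim^2A_\beta\to\lim^2B_\beta$. Constant towers have no higher limits, so this is isomorphic to $\lim^1A^\beta\to\lim^1B^\beta$, where
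\[
A^\beta=A_0/A_\beta\ \subset\ B^\beta=B_0/B_\beta\ \subset\ \Pi^\beta=\Fp^{\beta\times\omega}.
\]

The classical construction of an Aronszajn tree \cite[II.5.9]{Ku} provides injections $e_\beta\colon\beta\to\omega$ such that $e_\beta|_\gamma$ and $e_\gamma$ differ at only finitely many places whenever $\gamma<\beta$. Let $f_\beta\in\Pi^\beta$ be the characteristic function of the graph of $e_\beta$. Then $(f_\beta)$ is an element of $\lim\Pi^\beta/A^\beta$, and its boundary is a class in $\lim^1A^\beta$.

Suppose that this class dies in $\lim^1B^\beta$. Then there is a function $g\colon\omega_1\times\omega\to\Fp$ with $g|_{\beta\times\omega}-f_\beta\in B^\beta$ for all $\beta$. So for some $n$ there are uncountably many $\beta$ such that $g=f_\beta$ on $\beta\times[n,\omega)$. As the $e_\beta$ are injective, the support of $g$ meets each row $m\ge n$ at most once. Hence there is $\gamma<\omega_1$ such that $g$ vanishes on $[\gamma,\omega_1)\times[n,\omega)$. Take one of these $\beta$ with $\beta\ge\gamma+\omega$. Then $e_\beta$ injects the infinite set $[\gamma,\beta)$ into $\{0,\dots,n-1\}$, a contradiction.
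\end{proof}

\begin{proof}[Proof of Theorem \ref{main-spectra}(2)]
By Lemma \ref{modules}(3), the maps $Z_{\beta+1}\to Z_\beta$ are zero on homology. So Lemma \ref{test} applies with $B=0$ and $\nu=\omega_1$. Fix $\alpha,\beta<\omega_1$. The unit $Z_\beta\to K_\alpha Z_\beta$ then becomes null on some $Z_{\beta'}$. Apply $K_\alpha$ and compose with the multiplication of the monad. This shows that $K_\alpha Z_{\beta'}\to K_\alpha Z_\beta$ is null. So the tower $(K_\alpha Z_\beta)_\beta$ is zero as a pro-spectrum, and its limit vanishes. Therefore
\[
\lim_\beta K_{\omega_1}Z_\beta\simeq\lim_{\alpha<\omega_1}\lim_\beta K_\alpha Z_\beta\simeq0.
\]

If $L_E\to K_{\omega_1}$ were an equivalence, then $Y_\beta\simeq K_{\omega_1}Y_\beta$ for all $\beta$, because $Y_\beta$ is local. The map $\lim Z_\beta\to\lim Y_\beta$ would then factor through $\lim K_{\omega_1}Z_\beta\simeq0$. This contradicts Lemma \ref{gap}.
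\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} T. Bauer and A. Libman, \emph{$A_\infty$-monads and completion}, J. Homotopy Relat. Struct. 5 (2010).

\bibitem{BDH} G. Baumslag, E. Dyer and A. Heller, \emph{The topology of discrete groups}, J. Pure Appl. Algebra 16 (1980).

\bibitem{BT} M. Bendersky and R. Thompson, \emph{The Bousfield--Kan spectral sequence for periodic homology theories}, Amer. J. Math. 122 (2000).

\bibitem{Bo} A. K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology 14 (1975), 133--150.

\bibitem{BK} A. K. Bousfield and D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

\bibitem{CF} C. Casacuberta and A. Frei, \emph{Localizations as idempotent approximations to completions}, J. Pure Appl. Algebra 142 (1999).

\bibitem{CS} J. D. Christensen and N. P. Strickland, \emph{Phantom maps and homology theories}, Topology 37 (1998).

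\bibitem{DD1} E. Dror and W. G. Dwyer, \emph{A long homology localization tower}, Comment. Math. Helv. 52 (1977), 185--210.

\bibitem{DD2} E. Dror and W. G. Dwyer, \emph{A Whitehead theorem for long towers of spaces}, Israel J. Math. 29 (1978), 141--154.

\bibitem{Fa} S. Fakir, \emph{Monade idempotente associ\'ee \`a une monade}, C. R. Acad. Sci. Paris 270 (1970).

\bibitem{FI1} E. Dror Farjoun and S. O. Ivanov, \emph{Completions and terminal monads}, arXiv:2302.14474.

\bibitem{FI2} E. Dror Farjoun and S. O. Ivanov, \emph{Bousfield--Kan completion as a codensity $\infty$-monad}, arXiv:2507.08414.

\bibitem{GGN} D. Gepner, M. Groth and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. 15 (2015).

\bibitem{Ku} K. Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, 1980.

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

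\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{RS} S. Ragimov and T. M. Schlank, \emph{The $\infty$-categorical reflection theorem and applications}, arXiv:2207.09244.

\bibitem{Ra} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Wo} J. Worrell, \emph{On the final sequence of a finitary set functor}, Theoret. Comput. Sci. 338 (2005).

\bibitem{Ya} L. Yanovski, \emph{The monadic tower for $\infty$-categories}, arXiv:2104.01816.

\end{thebibliography}

\end{document}
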